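\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lp}{{}^{\perp_0}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Filt}{Filt}

\title{Deconstructibility of torsion classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cox, Poveda and Trlifaj~\cite{CPT} that the abelian groups with no nonzero homomorphism to $\Z$ form a deconstructible class exactly when an $\omega_1$-strongly compact cardinal exists. The proof
\begin{enumerate*}
\item obtains $\omega_1$-complete ultrafilters from a single descent in the natural numbers, without the \L o\'s--Eda theorem, and
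\item writes down the required filtrations as partial sums, without the Hill Lemma or stationary sets.
\end{enumerate*}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To do homological algebra relative to a class of modules, one needs every module to have a precover from that class. The usual way to get precovers is to show that the class is \emph{deconstructible}, meaning that it consists of the transfinite extensions of some set of its members \cite{SS}. Cox, Poveda and Trlifaj showed that this sufficient condition can consistently fail for a precovering class with very good closure properties. Their example is the case $X=\Z$ of the torsion class
\[
\lp X:=\{A\in\mathbf{Ab} : \Hom(A,X)=0\}.
\]

\begin{theorem}[{\cite[Theorem 2 and Corollary 12]{CPT}}]\label{thm_Main}
The class $\lp\Z$ is deconstructible exactly when an $\omega_1$-strongly compact cardinal exists. In that case $\lp X$ is deconstructible for every countable abelian group $X$.
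\end{theorem}

The proof in \cite{CPT} has two layers. The first shows that a torsion class is deconstructible if and only if it is \emph{bounded}: for some $\kappa$, each member is a sum of members of size ${<}\kappa$. This uses the Hill Lemma in one direction and a stationarity criterion from \cite{CoxMD} in the other. The second layer is the theorem of Bagaria and Magidor \cite[\S5]{BM} that $\lp\Z$ is bounded if and only if an $\omega_1$-strongly compact cardinal exists, which continues work of Dugas \cite{Dugas} and of Eda and Abe \cite{EA}. Its crux is that a nonzero homomorphism from a reduced power $\Z^I/F$ to $\Z$ yields an $\omega_1$-complete ultrafilter extending $F$.

The standard route to that fact is the \L o\'s--Eda theorem \cite[Theorem III.3.2]{EM}, and the quickest proof of it that we know is Bergman's \cite[\S4.1]{Bergman}. On this route one shows that $\Z$ is slender, deduces that homomorphisms from countable products to $\Z$ factor through finite subproducts, writes the filter attached to a homomorphism as a finite intersection of ultrafilters, and checks that these are $\omega_1$-complete.

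Here we prove Theorem~\ref{thm_Main} from the definitions, quoting none of these results. The four steps just listed are replaced by one. We extend the filter attached to the homomorphism to an \emph{arbitrary} ultrafilter. If that ultrafilter were not $\omega_1$-complete, we would get integers $a_n\neq0$ and $b_n$ with
\[
b_n=a_n(1+3b_{n+1})\qquad(n<\omega),
\]
and hence $|b_0|>|b_1|>\cdots$. The first layer all but disappears: in one direction the filtration is a sequence of partial sums, and in the other we only look at the first nonzero term of a filtration.

The contribution is this shorter route, and its ingredients have well-known ancestors. The test group $\Z^I/F$ is the one used in \cite[Theorem 5.3]{BM} (see also \cite[\S3]{Saroch}), and Lemma~\ref{lem_Small} is a weak form of the Wald--\L o\'s lemma. Lemma~\ref{lem_Bounded} is a case of \cite[Theorem 5.1]{BM}, proved by the usual ultrafilter limit. In Lemma~\ref{lem_Descent}, the filter attached to a homomorphism is that of \cite[Lemma 2]{Bergman}, and an arbitrary ultrafilter above a filter is tested for completeness at the end of the proof of \cite[Lemma 4]{Bergman}. The descent is a variant of Specker's argument \cite{Specker}, arranged as nested equations in the manner of Higman \cite{Higman} and Dudley \cite{Dudley}.

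Sections~\ref{sec_Prelims} and~\ref{sec_Filt} recall the definitions. Section~\ref{sec_BM} proves the three lemmas that take the place of the Bagaria--Magidor theorem. Section~\ref{sec_Main} deduces Theorem~\ref{thm_Main} and its consequences, and Section~\ref{sec_Questions} comments on a question from \cite{CPT}.

\section{Preliminaries}\label{sec_Prelims}

We work in ZFC. All groups are abelian and all filters are proper. A filter is \emph{$\kappa$-complete} if it is closed under intersections of fewer than $\kappa$ sets.

\begin{definition}[\cite{BM}]
A cardinal $\kappa>\omega$ is \emph{$\omega_1$-strongly compact} if each $\kappa$-complete filter, on any set, is contained in an $\omega_1$-complete ultrafilter.
\end{definition}

This property clearly passes to larger cardinals. We use two basic facts about an ultrafilter $U$.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} If $U$ is $\omega_1$-complete, then a function from a member of $U$ to a countable set is constant on a member of $U$. (Otherwise intersect its domain with the complements of its fibres.)
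\item\label{U2} If $U$ is not $\omega_1$-complete, then it contains sets $D_0\supseteq D_1\supseteq\cdots$ with empty intersection. (Given $E_n\in U$ with $E=\bigcap_nE_n\notin U$, take $D_n=(E_0\cap\dots\cap E_n)\setminus E$.)
\end{enumerate}

For $Y\subseteq I$, let $N_Y$ be the subgroup of $\Z^I$ consisting of the functions that vanish on $Y$. The \emph{reduced power} of $\Z$ by a filter $F$ on $I$ is
\[
\Z^I/F:=\Z^I\Big/\bigcup_{Y\in F}N_Y .
\]
It is nonzero, since the constant function $1$ vanishes on no member of $F$.

\section{Filtrations and torsion classes}\label{sec_Filt}

Let $\mathcal K$ be an isomorphism-closed class of groups. A \emph{$\mathcal K$-filtration} of $M$ is an increasing chain of subgroups $\langle M_\xi\mid\xi\le\eta\rangle$, continuous at limits, with $M_0=0$, $M_\eta=M$ and $M_{\xi+1}/M_\xi\in\mathcal K$ for $\xi<\eta$. The groups having such a filtration, the \emph{transfinite extensions} of members of $\mathcal K$, form the class $\Filt(\mathcal K)$. We write $\mathcal K^{<\kappa}$ for the ${<}\kappa$-presented groups in $\mathcal K$. For uncountable $\kappa$ these are just the members of size ${<}\kappa$.

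\begin{definition}
For regular $\kappa$, the class $\mathcal K$ is \emph{$\kappa$-deconstructible} if $\mathcal K=\Filt(\mathcal K^{<\kappa})$. It is \emph{deconstructible} if this holds for some regular $\kappa$.
\end{definition}

The class $\lp X$ is plainly closed under homomorphic images and direct sums, hence under colimits. It is also closed under transfinite extensions: a homomorphism to $X$ vanishes on each term of a $\lp X$-filtration, by induction along the filtration. So $\lp X$ is $\kappa$-deconstructible if and only if each of its members has a $(\lp X)^{<\kappa}$-filtration. In particular, this property passes to larger regular cardinals.

\section{The results of Bagaria and Magidor, by direct arguments}\label{sec_BM}

We begin with the lemma that replaces the \L o\'s--Eda theorem.

\begin{lemma}\label{lem_Descent}
Let $F$ be a filter on $I$. If $\Hom(\Z^I/F,\Z)\neq0$, then $F$ extends to an $\omega_1$-complete ultrafilter.
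\end{lemma}

\begin{proof}
By assumption there is a nonzero homomorphism $\varphi\colon\Z^I\to\Z$ such that $F$ is contained in
\[
F_\varphi:=\{Y\subseteq I : \varphi(N_Y)=0\}.
\]
This is a filter, because $N_{Y\cap Y'}=N_Y+N_{Y'}$ and $N_\emptyset=\Z^I$. Let $U$ be any ultrafilter containing $F_\varphi$.

Suppose $U$ is not $\omega_1$-complete, and take $D_n\in U$ as in \ref{U2}. Since $I\setminus D_n\notin F_\varphi$, there is an $x_n\in\Z^I$ that vanishes outside $D_n$ and has $a_n:=\varphi(x_n)\neq0$. Each $i\in I$ lies in only finitely many $D_n$, so the sum
\[
y_n:=x_n+(3a_n)\,x_{n+1}+(3a_n)(3a_{n+1})\,x_{n+2}+\cdots
\]
is finite in each coordinate and defines an element of $\Z^I$. Put $b_n:=\varphi(y_n)$. Applying $\varphi$ to the equation $y_n=x_n+3a_ny_{n+1}$ gives
\[
b_n=a_n(1+3b_{n+1}).
\]
But $|a_n|\geq1$, and $|1+3b|>|b|$ for every integer $b$. Thus $|b_0|>|b_1|>|b_2|>\cdots$, which is impossible.
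\end{proof}

For the rest of this section, $\kappa$ is a regular uncountable cardinal and \emph{small} means of size ${<}\kappa$.

\begin{lemma}\label{lem_Small}
If $F$ is a $\kappa$-complete filter on $I$, then no nonzero small subgroup $H$ of $\Z^I/F$ lies in $\lp\Z$.
\end{lemma}

\begin{proof}
Choose a representative $x_h\in\Z^I$ of each $h\in H$. By $\kappa$-completeness,
\[
Y:=\{i\in I : x_{g+h}(i)=x_g(i)+x_h(i)\text{ for all }g,h\in H\}\in F.
\]
Take a nonzero $h_0\in H$. Then $x_{h_0}(i)\neq0$ for some $i\in Y$, and $h\mapsto x_h(i)$ is a nonzero homomorphism $H\to\Z$.
\end{proof}

\begin{lemma}\label{lem_Bounded}
Suppose $\kappa$ is $\omega_1$-strongly compact, $X$ is a countable group, and $A\in\lp X$. Then each $a\in A$ lies in a small subgroup of $A$ that belongs to $\lp X$.
\end{lemma}

\begin{proof}
Let $P$ be the set of small subgroups of $A$. It is closed under sums of fewer than $\kappa$ members, so the sets $\{S\in P: S\supseteq T\}$, for $T\in P$, generate a $\kappa$-complete filter on $P$. Extend it to an $\omega_1$-complete ultrafilter $U$.

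We claim that each $b\in A$ lies in some $S_b\in P$ such that all homomorphisms $S_b\to X$ kill $b$. If not, choose for every $S\in P$ containing $b$ a homomorphism $f_S\colon S\to X$ with $f_S(b)\neq0$. For each $c\in A$, the value $f_S(c)$ is defined for $U$-almost all $S$. By \ref{U1}, it equals a fixed element $f(c)\in X$ for $U$-almost all $S$. On any finite subset of $A$ the map $f$ agrees with some $f_S$. So $f\colon A\to X$ is a homomorphism with $f(b)\neq0$, a contradiction.

Now put $H_0:=\langle a\rangle$ and $H_{n+1}:=\sum_{b\in H_n}S_b$. The union $H$ of this increasing chain is small, and $S_b\subseteq H$ for every $b\in H$. Hence every homomorphism $H\to X$ kills every $b\in H$.
\end{proof}

\section{Deconstructibility of torsion classes and large cardinals}\label{sec_Main}

We prove the equivalence for each regular uncountable cardinal separately.

\begin{theorem}\label{thm_Local}
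For a regular uncountable cardinal $\kappa$, these statements are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{it_a} $\kappa$ is $\omega_1$-strongly compact;
\item\label{it_b} $\lp X$ is $\kappa$-deconstructible for every countable group $X$;
\item\label{it_c} $\lp\Z$ is $\kappa$-deconstructible.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{it_a}$\Rightarrow$\ref{it_b}. Let $A\in\lp X$. By Lemma~\ref{lem_Bounded}, we can write $A=\sum_{\xi<\eta}A_\xi$ with each $A_\xi\in(\lp X)^{<\kappa}$. The partial sums $M_\xi:=\sum_{\zeta<\xi}A_\zeta$, for $\xi\le\eta$, form a $(\lp X)^{<\kappa}$-filtration of $A$, since $M_{\xi+1}/M_\xi$ is a homomorphic image of $A_\xi$.

\ref{it_b}$\Rightarrow$\ref{it_c}. Take $X=\Z$.

\ref{it_c}$\Rightarrow$\ref{it_a}. Let $F$ be a $\kappa$-complete filter on a set $I$. Every nonzero group in $\lp\Z$ has a nonzero subgroup in $(\lp\Z)^{<\kappa}$, namely the first nonzero term of a $(\lp\Z)^{<\kappa}$-filtration. By Lemma~\ref{lem_Small}, the nonzero group $\Z^I/F$ has no such subgroup. So $\Hom(\Z^I/F,\Z)\neq0$, and Lemma~\ref{lem_Descent} extends $F$ to an $\omega_1$-complete ultrafilter.
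\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Main}]
Both $\omega_1$-strong compactness of $\kappa$ and $\kappa$-deconstructibility of $\lp\Z$ pass from $\kappa$ to the regular uncountable cardinal $\kappa^+$. Apply Theorem~\ref{thm_Local} to $\kappa^+$.
\end{proof}

The two applications announced in \cite{CPT} follow as they do there. The \emph{Maximum Deconstructibility} principle of \cite{CoxMD} asserts, as a special case, that a class of groups closed under transfinite extensions and homomorphic images is deconstructible.

\begin{corollary}[\cite{CPT}]
Assume that no cardinal is $\omega_1$-strongly compact. Then $\lp\Z$ is a non-deconstructible covering class closed under transfinite extensions, homomorphic images and colimits. In particular, Maximum Deconstructibility fails.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm_Main} and Section~\ref{sec_Filt}, only the covering property remains. Given a group $M$, let $T$ be the sum of its subgroups that lie in $\lp\Z$. Then $T\in\lp\Z$, and every homomorphism from a member of $\lp\Z$ to $M$ factors uniquely through the inclusion $T\to M$. So this inclusion is a cover.
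\end{proof}

Cox \cite{CoxVP} has since shown, using a different torsion class, that Maximum Deconstructibility is equivalent to Vop\v{e}nka's Principle.

\section{Questions}\label{sec_Questions}

The countability of $X$ was used only through \ref{U1}. That fact also holds for functions into $2^\omega$, by applying it to each coordinate and intersecting. So in Theorems~\ref{thm_Main} and~\ref{thm_Local} one may allow $|X|\le2^{\aleph_0}$.

The first question in \cite[\S6]{CPT} asks whether a regular $\kappa\ge\omega_2$ is strongly compact whenever all the classes $\lp X$ with $|X|<\kappa$ are deconstructible. If an $\omega_1$-strongly compact cardinal exists, then $\kappa=\omega_2$ is a counterexample to this literal reading, by the previous paragraph. The arguments above do not decide the following sharper reading.

\begin{question}
Is a regular cardinal $\kappa\geq\omega_2$ strongly compact whenever all the classes $\lp X$ with $|X|<\kappa$ are $\kappa$-deconstructible?
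\end{question}

\end{document}
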